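\documentclass[12pt]{article}
\usepackage[a4paper,text={15cm,23cm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Exact Solitary Waves of the Dysthe Equation and the Global Bifurcation of Plane Waves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Formal phase dynamics predicts that plane waves of the Dysthe equation carry small dark and bright solitary waves. We prove a necessary and sufficient condition for such waves to exist, at any amplitude and in finite or infinite depth. With self-steepening present, both polarities occur at every speed between the two Whitham characteristic speeds and neither occurs outside them. At a characteristic speed, only the polarity opposite to that of the Korteweg--de Vries (KdV) soliton survives. In finite depth, the waves that bifurcate from the plane wave are unique and conditionally orbitally stable near onset, and they obey an error estimate that is uniform across the KdV, Gardner and modified KdV regimes. Uniqueness is not global: strong mean flow produces two different dark waves of the same speed.
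\end{abstract}

\section{Introduction}

A modulationally stable wavetrain can carry a localised dip or hump in its envelope. Dips of this kind, called dark solitary waves, have been generated in wave tanks \cite{chab}. For the Nonlinear Schr\"odinger (NLS) equation they are known explicitly, because their profile solves a planar ordinary differential equation.

A modulated water wave also drives a mean flow, which acts back on the envelope nonlocally. This effect is included in Dysthe's equation \cite{d79,td97}. We study the version treated by Ratliff \cite{rat},
\begin{equation}\label{Dysthe}
\begin{gathered}
iA_t+A_{xx}-|A|^2A+\alpha\Phi_x|_{z=0}A+i\beta|A|^2A_x=0\,,\\
\nabla^2\Phi=0\ \ (-h<z<0)\,,\qquad \Phi_z|_{z=0}=\alpha(|A|^2)_x\,,\qquad \Phi_z|_{z=-h}=0\,.
\end{gathered}
\end{equation}
Here $A$ is the envelope and $\Phi$ the potential of the mean flow. Unless stated otherwise, the coupling $\alpha\ne0$, the steepening $\beta\in\R$ and the depth $0<h\le\infty$ are arbitrary.

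Long disturbances of a plane wave travel at the characteristic speeds of Whitham's modulation equations \cite{whit}. Ratliff showed formally that, in a frame moving at such a speed, the phase in (\ref{Dysthe}) obeys a KdV equation. It is replaced by a Gardner or modified KdV (mKdV) equation when the quadratic coefficient degenerates. The solitons of these equations were proposed as qualitative prototypes of dark and bright waves. The reduction does not decide whether (\ref{Dysthe}) has such solutions, and it is confined to small amplitude.

Exact results are available for neighbouring problems. For local NLS equations the KdV limit is justified in \cite{cr}, and Chiron \cite{chi} describes the travelling waves, including their KdV and mKdV limits and waves at the sonic speed. Explicit solitons on a background are known for local equations with derivative terms \cite{lash,gs} and for the integrable intermediate NLS equation \cite{pel}. For nonlocal Gross--Pitaevskii equations, de Laire and Mennuni \cite{dlm} construct stable energy minimisers. De Laire and L\'opez-Mart\'inez \cite{dll} obtain dark solitons at almost every subsonic speed, and at every such speed for a class of interactions, leaving uniqueness open. Both works require a bounded interaction symbol and have no steepening term, so neither covers (\ref{Dysthe}). For the deep-water Dysthe equation, solitary waves were computed in \cite{fd} and recently constructed by Esfahani, Kairzhan and Karazym \cite{ekk}, but these waves have zero background.

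This paper determines exactly when (\ref{Dysthe}) has a dark or bright solitary wave on a plane wave (Theorem \ref{T1}). It then proves the solitary wave predictions of \cite{rat}, with one corrected amplitude, and adds uniqueness and stability (Theorem \ref{T2}). It also finds waves that the small-amplitude theory misses. These include a second dark wave created by the mean flow (Theorem \ref{T3}) and families in closed form.

In \S\ref{S2} we reduce (\ref{Dysthe}) to one real equation and state the existence criterion. In \S\ref{S3} we compare the exact waves with the phase dynamics, and \S\ref{S4} contains concluding remarks. The three theorems are proved in appendices \ref{AA}, \ref{AB} and \ref{AC} respectively.

\section{From Dysthe to a Profile Equation}\label{S2}

The plane waves of (\ref{Dysthe}) are $A=\sqrt\Psi e^{i(kx+\omega t)}$, $\Phi=u_0x$, with $\Psi>0$ and $\omega=\alpha u_0-k^2-(1+\beta k)\Psi$. We look for solutions
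\[
A=e^{i(kx+\omega t)}B(x+ct)\,,\qquad \rho=|B|^2=\Psi+\eta\,,
\]
with $B'\in L^2$, $0\not\equiv\eta\in H^1$ and $\nabla(\Phi-u_0x)\in L^2$. Such a solution is a \emph{bright wave} (polarity $\sigma=1$) if $\eta\ge0$, and a \emph{dark wave} ($\sigma=-1$) if $\eta\le0$. Waves that differ by a translation or a constant phase are identified.

Solving for $\Phi$ by Fourier transform gives $\Phi_x|_{z=0}=u_0-\alpha\eta/h-\alpha L\eta$, where $L$ has symbol
\[
\ell(\xi)=\xi\coth(h\xi)-1/h\qquad(\ell(\xi)=|\xi|\ \mbox{ if }h=\infty).
\]
Introduce the parameters
\[
m=1+\beta k+\frac{\alpha^2}h,\quad s=c+2k+\beta\Psi,\quad \delta=2m\Psi-s^2,\quad \nu=2m-\beta s,\quad j=s-\frac{\beta\Psi}2.
\]
We refer to $s$ as the speed. The characteristic speeds found in \cite{rat} are the roots of $\delta=0$. The system becomes
\begin{equation}\label{Beq}
B''+i(s+\beta\eta)B'-(m\eta+\alpha^2L\eta)B=0\,.
\end{equation}
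Since $L$ has order one, $B'$ and $\eta$ lie in every Sobolev space $H^n$.

Multiplying (\ref{Beq}) by $\bar B$ and integrating the imaginary part gives
\[
{\rm Im}(\bar BB')=\rho\,v_s(\eta)\,,\qquad v_s(\eta)=-\frac{\eta\,(s+\beta\eta/2)}{2\rho}\,.
\]
Hence $B$ can vanish only if $j=0$. Writing $B=re^{i\int v_s}$, we obtain the profile equation
\begin{equation}\label{prof}
r''=r\big(G'(\eta)+\alpha^2L\eta\big)\,,\qquad r^2=\rho\,,
\end{equation}
where
\begin{equation}\label{G}
G(\eta)=\frac{\eta^2q(\eta)}{4\rho}=\frac{\delta\eta^2}{4\Psi}+\frac{j^2\eta^3}{4\Psi\rho}-\frac{\beta^2\eta^3}{16}\,,\qquad q(\eta)=\delta+\nu\eta-\frac{\beta^2}4\eta^2\,.
\end{equation}
If $j\ne0$ we take $r=|B|$. If $j=0$, then $v_s=-\beta\eta/4$ is regular, and $Be^{-i\int v_s}$ solves the linear equation with real coefficient $G'+\alpha^2L\eta$. Its real and imaginary parts have zero Wronskian, so $r$ is again real after a constant rotation, though it may change sign. Conversely, a smooth real solution of (\ref{prof}) with $r'\in L^2$ and $\eta\in H^1$, positive if $j\neq0$, gives a solution of (\ref{Beq}).

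\subsection{The Existence of Dark and Bright Waves}

Call $s$ \emph{admissible} for the polarity $\sigma$ if
\begin{equation}\label{adm}
\delta>0\,,\qquad\mbox{or}\qquad \delta=0\ \mbox{ and }\ \sigma\nu>0\,,
\end{equation}
and if, in the bright case, also $\beta\ne0$. The polynomial $q$ then has exactly one root $a$ with $\sigma a>0$.

\begin{theorem}\label{T1}
Fix any plane wave of (\ref{Dysthe}).
\begin{enumerate}
\item[(i)] A wave of polarity $\sigma$ and speed $s$ exists if and only if $s$ is admissible for $\sigma$.
\item[(ii)] The envelope of a wave has a zero if and only if the wave is dark and $j=0$. For every other wave, after a translation, $\eta$ is even, $|\eta|$ is nonincreasing in $|x|$, and $|\eta(0)|>|a|$.
\item[(iii)] Let $I$ be a compact interval of admissible speeds, not containing $\beta\Psi/2$ if $\sigma=-1$. There is a compact connected set of waves $(s,\eta)\in I\times C_0(\R)$ of polarity $\sigma$ that projects onto $I$.
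\item[(iv)] If $h<\infty$ and $\delta=0$, every wave whose envelope has no zero satisfies
\[
\lim_{|x|\to\infty}x^2\eta(x)=\frac{4D}\nu\,,\qquad D=1+\frac23\alpha^2h\Psi\,.
\]
\end{enumerate}
\end{theorem}

Thus a plane wave carries dark or bright waves precisely when $m>0$, which is when its characteristic speeds are real and distinct. For $\alpha=0$, equation (\ref{prof}) integrates to $\eta'^2=\eta^2q(\eta)$ and the amplitude equals $|a|$. Part (ii) shows that the nonlocal part of the mean flow always makes it larger. If $0<\beta^2\Psi<2m$, then $\nu>0$ at both characteristic speeds. The bright waves then have amplitudes bounded away from zero, so they do not bifurcate from the plane wave at all.

Some of the waves can be written down. Let $\beta\ne0$, $h<\infty$, $0<l<\pi/h$ and $\Lambda=l\cot lh$. Let $p$ be either root of $p^2+\frac43\alpha^2p=\frac14\beta^2$, and choose $\Psi$, $s$, $k$ so that
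\begin{equation}\label{choice}
j^2=p^2\Psi^2-2\Lambda p\Psi-l^2>0\,,\qquad 2\Psi(1+\beta k)=s^2+l^2-2\alpha^2\Psi\Lambda\,.
\end{equation}
This is possible for every large $\Psi$. Then
\[
\eta=\frac Zp\,,\qquad Z(x)=\frac{l\sin lh}{\cosh lx+\cos lh}\,,
\]
is an exact wave, bright for the positive root and dark for the negative one. The function $Z$ is Joseph's intermediate long wave soliton \cite{jos}.

To verify this, note that $\hat Z$ is a constant multiple of $\sinh(h\xi)/\sinh(\pi\xi/l)$. Hence $(L+1/h)Z=\partial_hZ=\Lambda Z+Z^2$. Also $Z'^2=Z^2(l^2-2\Lambda Z-Z^2)$. The integrated form of (\ref{prof}) is therefore
\[
l^2-2\Lambda p\eta-p^2\eta^2=q(\eta)+\alpha^2(\Psi+\eta)\big(2\Lambda-2/h+\tfrac43p\eta\big)\,.
\]
The three coefficients agree by (\ref{choice}), the equation for $p$ and the identity $\Psi\nu=\delta+j^2-\beta^2\Psi^2/4$. For $p<0$, the inequality in (\ref{choice}) says that $|p|\Psi>\max Z$, so $\rho>0$.

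\section{Phase Dynamics and Further Branches}\label{S3}

Throughout this section $h<\infty$ and $\delta>0$.

\subsection{KdV, Gardner and Modified KdV Regimes}

Define
\[
\kappa=\sqrt{\frac\delta D}\,,\qquad \theta=\frac{\beta^2a^2}{4\delta}\,,\qquad Y_\theta(X)=\frac2{1-\theta+(1+\theta)\cosh X}\,.
\]
Then $q(aY)=\delta(1-Y)(1+\theta Y)$, and $aY_\theta(\kappa x)$ solves $D\eta'^2=\eta^2q(\eta)$. It is the soliton of velocity $V=\delta/(2s)$ of the Gardner equation
\[
2s\,\eta_t-3\nu\eta\eta_x+\tfrac32\beta^2\eta^2\eta_x+D\eta_{xxx}=0\,.
\]
The KdV profile is $Y_0={\rm sech}^2(X/2)$ and the mKdV profile is $Y_1={\rm sech}\,X$.

To discuss stability, write a time-dependent solution as $A=\sqrt{\Psi+\eta}\,e^{i(kx+\omega t+\phi)}$ and put $v=\phi_x$. In the frame $s=0$, the system (\ref{Dysthe}) reads $\eta_t=-\partial_xE_v$, $v_t=-\partial_xE_\eta$, where the subscripts on $E$ denote variational derivatives. Solutions of sufficient Sobolev regularity conserve
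\[
E=\int\Big(r_x^2+\rho v^2+\frac\beta2\eta^2v+\frac m2\eta^2+\frac{\alpha^2}2\eta L\eta\Big)dx\,,\qquad P=\int\eta v\,dx\,.
\]
Consider solutions $(\eta,v)\in C([0,T);H^1\times L^2)$ that conserve $E$ and $P$. A wave is \emph{conditionally orbitally stable} if those that start close enough to it stay within any prescribed distance of its translates, uniformly in $T\le\infty$.

\begin{theorem}\label{T2}
Let $\Theta>0$, and let $(\alpha,\beta,h,k,\Psi)$ range over a compact set on which $\alpha\ne0$ and $h,\Psi,m\in(0,\infty)$. There are $a_0,C>0$ with the following property. If $s$ is admissible for $\sigma$, with $\delta>0$, $|a|\le a_0$ and $\theta\le\Theta$, then there is exactly one wave of polarity $\sigma$ and speed $s$. It is conditionally orbitally stable, and
\[
\eta(x)=aY(\kappa x)\,,\qquad \|Y-Y_\theta\|_{H^2}\le C|a|\,.
\]
\end{theorem}

The uniqueness holds among waves of all amplitudes. To read off the bifurcation, fix the plane wave and let $s$ approach a characteristic speed.

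If $\nu\ne0$ there, the polarity $-{\rm sgn}\,\nu$ has $\theta\to0$ and $a\sim-2sV/\nu$. The amplitude and width are those predicted by the KdV equation of \cite{rat}, with its small parameter absorbed into $V$. For $\beta\ne0$ the other polarity keeps a finite amplitude.

If $\nu=0$ there, so that $s\to\beta\Psi$, both polarities bifurcate, with $\theta\to1$ and $a\sim\pm\sqrt{8\Psi V/\beta}$. The width again agrees with \cite{rat}. The amplitude corrects the value $\pm h\sqrt{2mV/\beta}$ in its arXiv version.

By uniqueness, the connected sets of Theorem \ref{T1}(iii) contain these small waves. The local branches therefore continue to all admissible speeds, or, in the dark case, at least up to $s=\beta\Psi/2$ if that speed intervenes.

\subsection{Strong Mean Flow}

For $\alpha=0$ there is at most one wave of each polarity and speed. The mean flow destroys this property.

\begin{theorem}\label{T3}
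There is $\gamma_0>0$ with the following property. Fix $\beta$, $h<\infty$, $k$, $\Psi$ and $0<\gamma<\gamma_0$, and let $s^2=2m\Psi(1-\gamma)$. For all large $|\alpha|$ there are two distinct dark waves $\eta_1,\eta_2$ of speed $s$. As $|\alpha|\to\infty$,
\[
\liminf\|\eta_1\|_{L^2}>0\,,\qquad \|\eta_2\|_{L^2}\to0\,,\qquad \liminf\|\eta_2\|_{L^\infty}\ge\gamma\Psi\,.
\]
\end{theorem}

The first wave is close to the KdV soliton. The second is a narrow notch and lies outside the long wave regime. It arises because the energy of the mean flow is controlled by the $H^{1/2}$ norm of $\eta$, which can be small for a deep but thin dip.

\section{Concluding Remarks}\label{S4}

For given $\beta$, the existence of dark and bright waves at any amplitude is decided by two quantities from the phase dynamics. These are the characteristic speeds and the sign of the quadratic KdV coefficient. The phase dynamics also gives the correct shape of the waves near onset, but it does not count them away from onset.

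Several questions remain. The nonexistence result does not cover profiles for which $\eta$ changes sign. We have not developed a Cauchy theory for (\ref{Dysthe}), which is why stability is conditional, nor justified the KdV equation for general initial data. The stability of the large waves, including $\eta_2$, is also undecided.

\appendix

\section{Solitary Waves via the Fixed Point Index}\label{AA}

\subsection{Preliminaries}

Put $f=\sigma\eta\ge0$ and $g(f)=\sigma G'(\sigma f)$. Where $r\ne0$, equation (\ref{prof}) reads
\begin{equation}\label{feq}
-\sigma\,r''/r+\alpha^2Lf+g(f)=0\,.
\end{equation}
The partial fraction expansion of $\coth$ gives $\ell(\xi)=\int_0^\infty\xi^2(\xi^2+\lambda^2)^{-1}d\mu(\lambda)$. Here $\mu$ has mass $2/h$ at each point $n\pi/h$, $n\ge1$, and $d\mu=\frac2\pi d\lambda$ if $h=\infty$. Hence
\[
Lf(x)={\rm p.v.}\!\int\big(f(x)-f(y)\big)K(x-y)\,dy\,,\qquad K(x)=\frac{\pi}{4h^2\sinh^2(\pi x/2h)}\le\frac1{\pi x^2}\,,
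\]
with equality for $h=\infty$. Set
\[
Q(f,w)=\frac12\iint(f(x)-f(y))(w(x)-w(y))K(x-y)\,dx\,dy\,,\qquad Q(f)=Q(f,f)\,.
\]
Neither truncation nor symmetric decreasing rearrangement increases $Q(f)$ or $\int f'^2$ \cite{ll}.

Fix an even $\varphi\in C_c^\infty(-2,2)$, equal to $1$ on $[-1,1]$ and nonincreasing in $|x|$. For $\varphi_R=\varphi(\cdot/R)$, the bound on $K$ gives
\begin{equation}\label{cut}
Q(\varphi_R)\le C\,,\qquad |L\varphi_R|+|L(\varphi_R^2)|\le CR/(R^2+x^2)\,.
\end{equation}
We also use Picone's inequalities. For a test function $\psi$, a weight $b>0$, and $z\ge0$ smooth and positive near the support of $\psi$,
\begin{equation}\label{pic}
\begin{gathered}
-\int\psi^2\frac{(bz')'}z\le\int b\,\psi'^2\,,\\
\big(z(x)-z(y)\big)\Big(\frac{\psi(x)^2}{z(x)}-\frac{\psi(y)^2}{z(y)}\Big)\le\big(\psi(x)-\psi(y)\big)^2\,.
\end{gathered}
\end{equation}

Every wave has a first integral, analogous to the Hamiltonian identity of \cite{csm}. Let $w_\lambda=\frac\lambda2e^{-\lambda|\cdot|}*\eta$ and $z_\lambda=\eta-w_\lambda=-w_\lambda''/\lambda^2$. Then $L\eta=\int z_\lambda\,d\mu$, with absolute convergence in $L^2$, and $2\eta'z_\lambda=(z_\lambda^2-w_\lambda'^2/\lambda^2)'$. Multiplying (\ref{prof}) by $2r'$ and integrating gives
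\begin{equation}\label{first}
r'^2=G(\eta)+\frac{\alpha^2}2\int\Big(z_\lambda^2-\frac{w_\lambda'^2}{\lambda^2}\Big)d\mu\,.
\end{equation}
Moreover $f>0$ everywhere. At a zero of $f$ we would have $-\sigma r''/r\le0$, $Lf<0$ and $g(f)=0$, contrary to (\ref{feq}).

\subsection{Necessity of admissibility}

For large $x$ we may take $r>0$. Write $f=z(r+\sqrt\Psi)$ with $z=\sigma(r-\sqrt\Psi)$. Multiplying (\ref{feq}) by $\psi^2/f$ and using (\ref{pic}) gives
\[
-\int\frac{g(f)}f\psi^2\le\int\bigg[\Big(\frac\psi{\sqrt{r(r+\sqrt\Psi)}}\Big)'\bigg]^2+\alpha^2Q(\psi)\,.
\]
Take $\psi=\varphi_R(\cdot-x_0)$ and let $x_0\to\infty$. By (\ref{cut}), $-g'(0)\int\varphi_R^2\le C$ for all $R\ge1$. Thus $\delta=2\Psi g'(0)\ge0$.

Integrating (\ref{first}) over $\R$ and using Plancherel's theorem gives
\[
\int G(\eta)=\int r'^2+\frac{\alpha^2}2\int(\xi\ell'-\ell)|\hat\eta|^2>0\,,
\]
because $\ell(\xi)/\xi$ is nondecreasing on $\xi>0$. If $\delta=0$ and $\sigma\nu\le0$, then $G(\eta)\le0$, a contradiction.

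Finally, if $\sigma=1$ and $\beta=0$, then $g\ge0$ by (\ref{G}), and (\ref{feq}) fails at the maximum of $f$.

\subsection{Construction of waves without zeros}\label{A3}

Let $I$ be as in part (iii), possibly a single point. The range of $f$ is $[0,\infty)$ for $\sigma=1$ and $[0,\Psi)$ for $\sigma=-1$. By (\ref{G}), $G$ equals $-j^2\Psi^2/(4\rho)$ plus a cubic polynomial. So $g'$ is concave, and $g\to-\infty$ at the upper end of the range. By (\ref{adm}), $g'(f)>0$ and $g(f)\ge f^2/C$ for small $f>0$. Consequently $g$ has exactly one positive zero $f_*$, and
\begin{equation}\label{fstar}
g'(f_*)<0\,.
\end{equation}
This zero is continuous in $s$. Fix $0<F_0<\min_If_*$.

For $n\ge3$, let $\mathcal C_n$ be the cone of even continuous functions that are nonincreasing in $|x|$ and vanish for $|x|\ge n$. The use of such cones for solitary waves goes back to \cite{bbb}. For $\tau\ge0$ we consider $f\in\mathcal C_n\cap H^1$, with $r=\sqrt{\Psi+\sigma f}>0$, solving
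\begin{equation}\label{trunc}
-\sigma\,r''/r+\alpha^2Lf+g(f)=\tau\qquad\mbox{in }(-n,n)\,.
\end{equation}

\paragraph{Step 1: a priori bounds.} We claim that $\tau<\tau_1$ and $f<F_1$. The constants are independent of $n$ and of $s\in I$, and $F_1<\Psi$ in the dark case.

Multiplying (\ref{trunc}) by $\sigma\varphi^2$ gives
\begin{equation}\label{test}
\int\varphi^2\frac{r'^2}{r^2}+\sigma\int\varphi^2(\tau-g(f))=2\int\varphi\varphi'\frac{r'}r+\sigma\alpha^2\int fL(\varphi^2)\,.
\end{equation}
For $\sigma=1$ we have $-g(f)\ge f^2/C-C$. The last integral is at most $C\int_{-1}^1f$, by (\ref{cut}) and monotonicity. Hence $\int_{-1}^1(r'^2/r^2+f^2+\tau)\le C$. This bounds $\tau$, $f(1)$ and then $\log r(0)$.

For $\sigma=-1$, multiply instead by $-\rho\varphi^2$ and use the pointwise inequality $2\rho L\rho\ge L(\rho^2)$ \cite{cc}, which follows from $K>0$. Since $\rho\le\Psi$,
\[
\int\varphi^2\big(r'^2+\rho G'(\eta)+\tau\rho\big)\le\frac12\int\rho\,(\varphi^2)''-\frac{\alpha^2}2\int\rho^2L(\varphi^2)\le C\,.
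\]
Now $\rho G'\ge j^2\Psi^2/(4\rho)-C$, so $\int_{-1}^1(r'^2+r^{-2}+\tau r^2)\le C$. This bounds $\sqrt\tau$, $1/r(1)$ and $\int_0^1|r'|/r$, and hence $1/r(0)$. The claim follows, and we may take $F_1>F_0$.

With $r$ bounded above and below, (\ref{test}) for translates of $\varphi$ bounds $f$ in $H^1$ on interior unit intervals. The operator $L$ has order one and $K$ is smooth away from $0$. So the $H^{i-1}$ norm of $Lf$ on an interval is controlled by $\|f\|_\infty$ and the $H^i$ norm of $f$ on a slightly larger interval. By induction, each derivative of $f$ is bounded on $|x|\le n-3$, uniformly in $n$. In the same way $f$ is smooth in $(-n,n)$.

\paragraph{Step 2: the index.} Choose $M$ so that $t\mapsto Mt-g(t)$ increases on $[0,F_1]$ for all $s\in I$. For $f\in\mathcal C_n$ with $f\le F_1$, and $0\le\tau\le\tau_1$, put $b=Mf-g(f)+\tau$. In the dark case enlarge $M$ so that $\|b\|_\infty/M$ stays uniformly below $\Psi$. Let $T_{s,\tau}f$ be the minimiser of
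\[
\frac{\alpha^2}2Q(w)+\int_{-n}^n\Big(\frac{w'^2}{4(\Psi+\sigma w)}+\frac M2w^2-bw\Big)
\]
over $w\in H^1_0(-n,n)$ with $\Psi+\sigma w>0$.

The functional is strictly convex, and truncating $w$ to $[0,\|b\|_\infty/M]$ does not increase it. So the minimiser exists, is unique and takes values in that interval. Rearrangement does not increase the functional either; for the gradient term, apply the rearrangement inequality to $|\sqrt{\Psi+\sigma w}-\sqrt\Psi|$. Thus the minimiser lies in $\mathcal C_n$. It is bounded in $H^1$ and, by strong convexity, Lipschitz in $b$ with respect to $L^2$. Hence $T$ is continuous and compact in the uniform norm. Its fixed points solve (\ref{trunc}).

We use the fixed point index in the cone \cite{deim}. By Step 1 and homotopy to $\tau=\tau_1$, the index of $T_{s,0}$ on $\{\|f\|_\infty<F_1\}$ is $0$. If $\|f\|_\infty=F_0$, then $\|T_{s,0}f\|_\infty\le F_0-g(F_0)/M<F_0$, so the index on $\{\|f\|_\infty<F_0\}$ is $1$. The index on the region between is therefore $-1$. The Leray--Schauder continuation principle gives a compact connected set $\Sigma_n$ of solutions $(s,f)$, with $\tau=0$ and $F_0<f(0)<F_1$, that projects onto $I$.

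\paragraph{Step 3: the limit is localised.} Let $(s_n,f_n)\in\Sigma_n$ with $n\to\infty$. A subsequence converges locally with all derivatives to a solution $f$ of (\ref{feq}) on $\R$. It is even and monotone in $|x|$, its derivatives are bounded, and $f(0)\ge F_0$. Letting $x\to\infty$ in (\ref{feq}) shows that $f(\infty)\in\{0,f_*\}$. We now exclude $f_*$.

The odd function $z=-f_n'$ is nonnegative on $x>0$. In $(0,n)$ it satisfies
\begin{equation}\label{lin}
-\frac1{2\rho}\big(\rho\,(z/\rho)'\big)'+\alpha^2Lz+g'(f_n)z=0\,,
\end{equation}
where, by oddness,
\[
Lz(x)={\rm p.v.}\!\int_0^\infty\!\big(z(x)-z(y)\big)\big[K(x-y)-K(x+y)\big]dy+2z(x)\int_x^\infty K\,.
\]
The square bracket is positive and less than $K(x-y)$. At a zero of $z$ in $(0,n)$ the left side of (\ref{lin}) would be negative, so $z>0$ there. Multiply (\ref{lin}) by $\psi^2/z$ with $\psi\in C_c^\infty(0,\infty)$, use (\ref{pic}), and let $n\to\infty$:
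\[
-\int g'(f)\psi^2\le\frac12\int\rho\,\big[(\psi/\rho)'\big]^2+\alpha^2Q(\psi)+\frac{2\alpha^2}\pi\int\frac{\psi^2}x\,.
\]
Take $\psi=\varphi_R(\cdot-x_0)$, let $x_0\to\infty$ and then $R\to\infty$. This gives $g'(f(\infty))\ge0$, so $f(\infty)=0$ by (\ref{fstar}).

Next, $f'\in L^1\cap L^\infty\subset L^2$. Multiply (\ref{feq}) by $\varphi_R-\varphi_{R_0}$, with $R_0$ large and fixed. Integration by parts and (\ref{cut}) show that $\int g(f)(\varphi_R-\varphi_{R_0})$ stays bounded as $R\to\infty$. Since $g(f)\ge f^2/C$ on $|x|\ge R_0$, we get $f\in L^2$. So $f$ is a wave.

The union of the $\Sigma_n$ is relatively compact for locally uniform convergence. A subsequence of these sets therefore converges in the Hausdorff metric to a compact connected set. This set consists of waves and projects onto $I$. On even functions that decrease to zero, locally uniform and uniform convergence coincide. This proves (iii).

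\subsection{The dark wave with $j=0$}

Here $G=\eta^2(8m-\beta^2\rho)/16$, and admissibility gives $G>0$ on $[-\Psi,0)$. Redefine $G$ to be $0$ for $\eta>0$, and minimise
\begin{equation}\label{S}
S=\int\big(r'^2+G(\eta)\big)+\frac{\alpha^2}2Q(\eta)
\end{equation}
over odd $r\in H^1_{\rm loc}$. Replacing $r$ by ${\rm sgn}(x)\min(|r|,\sqrt\Psi)$ does not increase $S$. Finiteness of $S$ then forces $|r|\to\sqrt\Psi$. By rearranging $\sqrt\Psi-|r|$ we may also assume that $r$ is nondecreasing.

The Arzel\`a--Ascoli theorem, weak lower semicontinuity and Fatou's lemma give a minimiser with these properties. It solves (\ref{prof}), since even variations vanish by parity. It is smooth as in Step 1, and $\eta\in L^2$ as in Step 3. This completes (i).

\subsection{Symmetry and amplitude}

We use moving planes with a maximum principle on sets of small measure, as in \cite{bn}. Take a wave with $r>0$. Let $f_t(x)=f(2t-x)$, define $r_t$ likewise, and put
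\[
w=f-f_t\,,\qquad \Omega_t=\{x>t:w>0\}\,,\qquad w^+=w\,1_{\Omega_t}\,.
\]
Integration by parts gives the D\'iaz--Sa\'a identity \cite{ds}
\[
\int_{\Omega_t}\Big(\frac{r_t''}{r_t}-\frac{r''}r\Big)(r^2-r_t^2)=\int_{\Omega_t}(r^2+r_t^2)\Big(\frac{r'}r-\frac{r_t'}{r_t}\Big)^2\ge0\,.
\]
Since $w$ is odd about $t$ and $K$ decreases in $|x|$, we have $Q(w,w^+)\ge Q(w^+)$. Choose $R$ so that $g$ increases on $[0,f(x)]$ whenever $|x|>R$. Testing the difference of the equations for $f$ and $f_t$ with $w^+$ gives
\begin{equation}\label{mp}
Q(w^+)\le C\int_{-R}^R(w^+)^2\,,
\end{equation}
with $C$ independent of $t$. So $\Omega_t$ is empty for $t\ge R$.

Let $t_0$ be the least number such that $\Omega_t$ is empty for all $t\ge t_0$. It is finite because $f\to0$ at $-\infty$. Suppose that $w\not\equiv0$ for $t=t_0$. Then $w<0$ on $x>t_0$, since at a zero we would have $-\sigma(r-r_t)''\ge0$ and $Lw>0$. Hence the measure $\epsilon$ of $\Omega_t\cap[-R-1,R+1]$ tends to $0$ as $t\uparrow t_0$. But
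\[
Q(w^+)\ge\int_{-R}^Rw^+(x)^2\int_{\R\setminus\Omega_t}K(x-y)\,dy\,dx\ge2\Big(\int_{\epsilon/2}^1K\Big)\int_{-R}^R(w^+)^2\,,
\]
and $K$ is not integrable at $0$. By (\ref{mp}), $\Omega_t$ is empty for all $t$ near $t_0$, a contradiction. So $f$ is symmetric about $t_0$ and monotone on each side.

Take $t_0=0$. At $x=0$ we have $r'=w_\lambda'=0$ and $z_\lambda\ne0$, so (\ref{first}) gives $G(\eta(0))<0$. This means that $|\eta(0)|>|a|$. It is impossible for a dark wave with $j=0$, whose envelope must therefore vanish somewhere. This proves (ii).

\subsection{Decay at a characteristic speed}

For $h<\infty$ we have $Lf=-(J*f)''$, where $J(x)=\int(2\lambda)^{-1}e^{-\lambda|x|}d\mu$. This kernel is positive, decreasing in $|x|$ and exponentially small at infinity, and $\int J=h/3$. Let $f$ be an even solution of (\ref{feq}) that decreases to zero, with $r>0$ and bounded derivatives. Then
\begin{equation}\label{u}
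u=\sigma\log\frac r{\sqrt\Psi}+\alpha^2J*f\qquad\mbox{satisfies}\qquad u''=g(f)-\sigma\frac{r'^2}{r^2}\,.
\end{equation}
Both terms of $u$ are nonnegative and nonincreasing in $|x|$, so $f\le Cu$ and $|f'|\le C|u'|$.

Suppose that $g(f)\le\Gamma(u)$ for some function $\Gamma\ge0$. Then $u''\le\Gamma(u)+C_1u'^2$. Multiplying by $2u'e^{-2C_1u}$ and integrating over $(x,\infty)$, $x\ge0$, gives
\begin{equation}\label{grad}
u'^2\le C\int_0^u\Gamma\,.
\end{equation}

If $\delta=0$, then $g(f)\sim3|\nu|f^2/(4\Psi)$ as $f\to0$. So (\ref{grad}) gives $|u'|\le Cu^{3/2}$, and $u^{-1/2}$ is Lipschitz. It follows that $|f(x-y)-f(x)|\le C|y|u(x)^{3/2}$ for $|y|\le u(x)^{-1/2}/C$. By the decay of $J$,
\[
u=\Big(\frac1{2\Psi}+\frac{\alpha^2h}3\Big)f+O(u^{3/2})=\frac D{2\Psi}f+O(u^{3/2})\,.
\]
Now (\ref{u}) gives $u''\sim3|\nu|\Psi u^2/D^2$ as $x\to\infty$. Multiplying by $u'$ and integrating twice yields $u\sim2D^2/(|\nu|\Psi x^2)$, which proves (iv). \qed

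\section{Reduction to the Gardner Soliton via Rescaling}\label{AB}

\subsection{The local branch}\label{B1}

This step uses the fixed point method of Friesecke and Pego \cite{fp}. Put $\eta=aY(\kappa x)$ and $\eps=a/\Psi$. Equation (\ref{prof}) becomes
\begin{equation}\label{scaled}
M_\kappa Y=n_\theta(Y)+\eps R_0+\eps D^{-1}R_2\,,\qquad n_\theta(Y)=\tfrac32(1-\theta)Y^2+2\theta Y^3\,,
\end{equation}
where
\[
R_0=\frac{\partial}{\partial Y}\frac{Y^3(1-Y)(1+\theta Y)}{2(1+\eps Y)}\,,\qquad R_2=-\frac{YY''}{1+\eps Y}-\frac{Y'^2}{2(1+\eps Y)^2}\,.
\]
The operator $M_\kappa$ has symbol
\[
M_\kappa(\xi)=1+\xi^2\,\frac{1+(D-1)\chi(h\kappa\xi)}D\,,\qquad \chi(t)=\frac{3(t\coth t-1)}{t^2}\in(0,1]\,.
\]
Since $M_\kappa\ge1+\xi^2/D$, the operator $D^{-1}M_\kappa^{-1}:L^2\to H^2$ is uniformly bounded. Since $M_\kappa\ge\xi^2\chi$ and $1-\chi(t)\le Ct^2\chi(t)$, we have $|M_\kappa^{-1}-M_0^{-1}|\le Ch^2\kappa^2$. So, after applying $M_\kappa^{-1}$, equation (\ref{scaled}) is a $C^1$ perturbation of $Y=M_0^{-1}n_\theta(Y)$ of size $O(|\eps|+h^2\kappa^2)$ on bounded subsets of $H^2_{\rm even}$.

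The limit equation has the solution $Y_\theta$. By Sturm's theorem, $M_0-n_\theta'(Y_\theta)$ has one negative eigenvalue, and its kernel is spanned by the odd function $Y_\theta'$. Its essential spectrum is $[1,\infty)$. It is therefore invertible on even functions, uniformly for $\theta\in[0,\Theta]$. For small $|\eps|+h^2\kappa^2$, the contraction principle gives a unique solution in a ball of fixed radius about $Y_\theta$, and
\begin{equation}\label{err}
\|Y-Y_\theta\|_{H^2}\le C(|\eps|+h^2\kappa^2)\,.
\end{equation}
All constants in this argument depend on $\Theta$ only.

The solution is nonnegative. At a negative minimum $|Y|$ would be small, so $g(f)<0$, and the other terms of (\ref{feq}) would be nonpositive. In the setting of Theorem \ref{T2}, $\delta=\beta^2a^2/4-\nu a\le C|a|$, so (\ref{err}) is the stated estimate.

\subsection{Uniqueness among all waves}

Take any sequence of waves of polarity $\sigma$, centred at $0$, with $\delta>0$, $a\to0$, $\theta\le\Theta$ and all parameters convergent. It suffices to show that $Y-Y_\theta\to0$ in $H^2$ along a subsequence.

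\paragraph{The amplitude tends to zero.} We have $\delta\to0$ and $\sigma\nu\le\beta^2|a|/4$. In the limit, therefore, $s\ne0$, $\nu=s(s-\beta\Psi)/\Psi$ and $\sigma\nu\le0$. This forces $\beta\ne0$ if $\sigma=1$, and $j\ne0$ if $\sigma=-1$. So the waves are eventually even and monotone in $|x|$, and Step 1 of \S\ref{A3} applies to them uniformly.

A subsequence converges locally to a solution of the limiting equation (\ref{feq}). There $g'$ is concave with $g'(0)=0\ge g''(0)$, and $g$ is analytic and not identically zero. Hence $g(f)<0$ for $f>0$. The limiting solution must then tend to zero at infinity, and (\ref{grad}) with $\Gamma=0$ shows that it vanishes. Thus $H=f(0)\to0$.

\paragraph{The amplitude is asymptotic to $|a|$.} Put $b^2=\delta+|\nu|H+\beta^2H^2\to0$. Then $|g(f)|\le Cb^2f$, and (\ref{grad}) gives $|u'|\le Cbu$. Consequently $|f'(x-y)|\le Cbe^{Cb|y|}u(x)$, and so $u=(1+o(1))Df/(2\Psi)$ uniformly on $\R$. Define
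\[
U(X)=\frac{2\Psi}{DH}\,u(X/b)\,,\qquad \tilde q(U)=\frac{q(\sigma HU)}{b^2}\,.
\]
By (\ref{u}),
\begin{equation}\label{Ueq}
2DU''=\partial_U\big(U^2\tilde q(U)\big)+o(1)\,U\,.
\end{equation}
Along a subsequence, $\tilde q$ tends to a nonzero concave polynomial $q_*$ of degree at most two. It satisfies $q_*(0)\ge0\ge q_*(1)$, because $H>|a|$. Also $U$ tends locally to an even function $U_*$, monotone in $|X|$, with $U_*(0)=1$ and
\[
DU_*'^2=U_*^2q_*(U_*)-q_*(1)\,.
\]

The number $t=U_*(\infty)$ is a critical point of $U^2q_*(U)$, and $t^2q_*(t)=q_*(1)\le0$. Suppose $t>0$. Then $q_*(t)\le0$, and $q_*'(t)\le0$ by concavity. Criticality makes both vanish, and then $q_*(0)\ge0$ gives $q_*\equiv0$, which is false. So $t=0$ and $q_*(1)=0$. The first integral gives $q_*\ge0$ on $(0,1)$, and concavity makes this strict. Since $\tilde q\le0$ on $[|a|/H,1]$, it follows that $H/|a|\to1$.

\paragraph{Convergence.} Because $|\nu a|=|\theta-1|\delta$ and $\beta^2a^2=4\theta\delta$, the quantities $b^2$, $\delta$ and $\kappa^2$ are now comparable. Thus $Y-Y_\theta\to0$ locally uniformly, $|Y'|\le CY$, and $q_*(0)>0$. By (\ref{Ueq}) and monotonicity, $U''\ge U/C$ outside a fixed interval, so $Y$ decays exponentially, uniformly along the sequence. Therefore $Y-Y_\theta\to0$ in $L^2\cap L^\infty$. Equation (\ref{scaled}) gives $\|Y\|_{H^2}\le C+C|\eps|\|Y\|_{H^2}$, and then $Y-Y_\theta\to0$ in $H^2$.

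\subsection{Stability}

We apply the criterion of Grillakis, Shatah and Strauss \cite{gss} in the variables $(\eta,v)$, as Lin \cite{lin} did for local equations. It concerns a $C^1$ curve of critical points of $E+sP$. Suppose that the Hessian has one negative eigenvalue, a kernel generated by translation, and the rest of its spectrum positive and bounded away from zero. Then $dP/ds>0$ implies stability in the sense of \S\ref{S3}.

With $S$ as in (\ref{S}) and the original $G$,
\[
E+sP=S+\int\rho\,\big(v-v_s(\eta)\big)^2\,.
\]
So it is enough to check the spectral condition for $S''$. After rescaling and conjugating by $M_\kappa^{-1/2}$, this form is a positive multiple of
\[
{\rm Id}-M_\kappa^{-1/2}n_\theta'(Y_\theta)M_\kappa^{-1/2}+O(|a|)\qquad\mbox{on }L^2\,.
\]
As $a\to0$ this operator approaches the one with $\kappa=a=0$ in norm, and the latter satisfies the condition by \S\ref{B1}. Translation invariance keeps the simple eigenvalue near zero exactly at zero. Hence the condition holds for small $|a|$, and the implicit function theorem makes the branch $C^1$ in $s$.

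It remains to differentiate
\[
P=-\frac{a^2}{2\Psi\kappa}\int Y^2\,\frac{s+\beta aY/2}{1+\eps Y}\,dX\,.
\]
From $q(a)=0$ and the definitions of $\kappa$ and $\theta$,
\[
\delta\,\partial_sa=-\frac{(2s+\beta a)a}{1+\theta}\,,\qquad \delta\,\partial_s\kappa=-s\kappa\,,\qquad \delta\,\partial_s\theta=-2s\theta\,\frac{1-\theta}{1+\theta}+O(|a|)\,.
\]
Also $|\kappa\partial_\kappa M_\kappa^{-1}|\le C\min(\kappa^2,(1+\xi^2)^{-1})$. Differentiating the fixed point equation therefore gives $\delta\,\partial_sY=(\delta\,\partial_s\theta)\,\partial_\theta Y_\theta+O(|a|)$ in $H^2$. The function
\[
N(\theta)=\int Y_\theta^2=\frac2\theta+\frac{2(\theta-1)}{\theta^{3/2}}\arctan\sqrt\theta\,,\qquad N(0)=\frac83\,,
\]
satisfies $\frac12(3-\theta)N+\theta(1-\theta)N'=4/(1+\theta)$. Combining these formulas,
\[
\delta\,\frac{dP}{ds}=\frac{s^2a^2}{\Psi\kappa}\Big(\frac4{(1+\theta)^2}+O(|a|)\Big)>0\,.
\]
This proves Theorem \ref{T2}. \qed

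\section{A Second Dark Wave via the Mountain Pass Theorem}\label{AC}

Here $\sigma=-1$. As $|\alpha|\to\infty$, we have $j\ne0$ eventually, and
\[
\delta\sim2\gamma\Psi\alpha^2/h\,,\qquad a/\Psi\to-\gamma\,,\qquad \theta\to0\,,\qquad h^2\kappa^2\to3\gamma\,.
\]
The constants of \S\ref{B1} do not depend on $D$. For $\gamma<\gamma_0$ that construction gives a dark wave $\eta_1$, and $\|\eta_1\|_{L^2}^2=a^2\|Y\|_{L^2}^2/\kappa$ is bounded away from zero.

For the second wave, write $\rho=\Psi e^{-y}$ and $f=\Psi-\rho$ with $y\in H^1(\R)$. Consider the $C^1$ functional
\begin{gather*}
\tilde S(y)=S_0(y)+\frac{\beta^2}{16}\int f_+^3-\frac{j^2}{4\Psi}\int\frac{f_+^3}\rho\,,\\
S_0(y)=\int r'^2+\frac{\alpha^2}2Q(f)+\frac\delta{4\Psi}\int f^2\,.
\end{gather*}
It equals $S$ when $f\ge0$, and $\tilde S\ge\|y\|_{H^1}^2/C$ near $y=0$.

\paragraph{The level.} Let $F=\frac\Psi n\sum_{i=1}^n\varphi(2^i\,\cdot)$. Then $0\le F\le\Psi$, with $F=\Psi$ near $0$. The $H^{1/2}$ inner product of $\varphi(2^i\cdot)$ and $\varphi(2^{i'}\cdot)$ is $O(2^{-|i-i'|})$, so $\|F\|_{H^{1/2}}^2\le C/n$. Along the path $f=tF$, $0\le t<1$, and for $|\alpha|\ge1$,
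\[
\tilde S\le\int_{F<\Psi}\frac{F'^2}{4(\Psi-F)}+\frac{C\alpha^2}n\,,
\]
with $C$ independent of $\alpha$ and $n$. The integral does not depend on $\alpha$. It is finite because a nonnegative function $w$ satisfies $w'^2\le2\|w''\|_\infty w$. Moreover $\tilde S\to-\infty$ as $t\to1$. The mountain pass level $d$, taken over paths from $0$ to $\{\tilde S<0\}$, therefore satisfies
\[
d>0\,,\qquad d=o(\alpha^2)\quad\mbox{as }|\alpha|\to\infty\,.
\]
Cerami's form of the mountain pass theorem \cite{ar,eke} gives, for fixed $\alpha$, a sequence with $\tilde S(y_i)\to d$ and $(1+\|y_i\|)\|\tilde S'(y_i)\|\to0$.

\paragraph{Boundedness.} We vary $f$ in the direction
\[
\zeta(f)=\frac{f(\Psi-f)}{3\Psi-2f}\quad(f\ge0)\,,\qquad \zeta(f)=\frac f3\quad(f<0)\,.
\]
The corresponding variation $\dot y=\zeta/\rho$ is a Lipschitz function of $y$ that vanishes at $0$. Hence $\tilde S'(y_i)\dot y_i\to0$.

The function $\zeta$ is chosen so that the variation of $f_+^3/\rho$ is $f_+^3/\rho$ itself. Since $\zeta'\le1/3$, the variations of $Q(f)$, $f^2$ and $f_+^3$ are at most $\frac23Q(f)$, $\frac23f^2$ and $f_+^3$. With $t=\rho/\Psi$, the variation of $r'^2$ is $r'^2$ multiplied by
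\[
\frac{2t^2+5t-1}{(1+2t)^2}\quad(t\le1)\,,\qquad \frac{1+t}{3t}\quad(t\ge1)\,,
\]
and both factors are at most $2/3$. Thus $\tilde S-\tilde S'\dot y\ge S_0/3$, and
\begin{equation}\label{S0}
\limsup S_0(y_i)\le3d\,.
\end{equation}
So $r_i-\sqrt\Psi$ is bounded in $H^1$. Since $\tilde S(y_i)$ is bounded, so is $\int(f_i)_+^3/\rho_i$. The Cauchy--Schwarz inequality then bounds the integral of $|r_i'|/r_i$ over $\{\rho_i<\Psi/2\}$. Hence $\rho_i$ is bounded away from zero, and $y_i$ is bounded in $H^1$.

\paragraph{The limit.} If $\|y_i\|_\infty\to0$ along a subsequence, then $\tilde S'(y_i)y_i\ge\|y_i\|_{H^1}^2/C$. This would give $y_i\to0$, contrary to $d>0$. So, after translations, a subsequence converges weakly and locally uniformly to some $y\ne0$.

Test $\tilde S'(y_i)$ with $\psi/r_i$, where $\psi\in C_c^\infty$. The result is linear in $r_i'$ and $Lf_i$, so we may pass to the limit. The limit $f$ solves (\ref{feq}), with $g(f)$ replaced by $\delta f/(2\Psi)$ where $f<0$, and it lies in $H^3$. That equation cannot hold at a negative minimum, so $f\ge0$.

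Thus $\eta_2=-f$ is a dark wave. By (\ref{S0}), $\|\eta_2\|_{L^2}^2\le12\Psi d/\delta\to0$ as $|\alpha|\to\infty$, and so $\eta_2$ differs from $\eta_1$. By Theorem \ref{T1}(ii), $\|\eta_2\|_\infty>|a|\to\gamma\Psi$. This proves Theorem \ref{T3}. \qed

\end{document}
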